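\documentclass[11pt,twoside]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lb}{\lambda}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{\Large\bf A short proof of the stochastic averaging lemmas\\ for kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lions, Perthame and Souganidis studied kinetic transport driven by a white noise in time. They proved that velocity averages gain, in mean square, half a derivative for data in $L^2$, and a third of a derivative when the source is a divergence in velocity.

We obtain the five estimates of their theorem from one inequality for a damped equation. Its proof uses the convexity of the square, two pointwise bounds on the Gaussian density, and Plancherel's identity on the line. It involves no doubling of the time or velocity variables and no oscillatory Gaussian integral. It also applies to adapted random data and to finite time intervals.
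\end{abstract}

\noindent{\bf Key words.} Averaging lemmas; stochastic kinetic equations; Brownian transport; fractional Sobolev spaces.
\\
\noindent{\bf AMS Class. Numbers.} 35R60; 35B65; 60H15; 82C40

\tableofcontents

\section{Introduction}
\label{sec:intro}

This note concerns the equation
\begin{equation}\label{eq:kin}
\begin{cases}
\partial_t f+\dot B(t)\circ\xi\cdot\nabla_x f=g(x,\xi,t)\quad\text{in}\quad\R^{2d}\times(0,T),\\[1mm]
f(x,\xi,0)=f^0(x,\xi).
\end{cases}
\end{equation}
Here $0<T\le\infty$, the process $B$ is a standard real Brownian motion for a filtration $(\F_t)$, and $\circ$ is the Stratonovich product. The source $g$ is either a function or a divergence $\dv_\xi h$. The data $f^0$ and $g$ (or $h$) are square integrable in $x$, locally in $(\xi,t)$. They may be random, provided that $f^0$ is $\F_0$-measurable and $g$ (or $h$) is progressively measurable.

As in \cite{LPS}, the solution is defined along characteristics,
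\begin{equation}\label{eq:char}
f\big(x+B(t)\xi,\xi,t\big)=f^0(x,\xi)+\int_0^t g\big(x+B(s)\xi,\xi,s\big)\,ds,
\end{equation}
in the sense of distributions if $g=\dv_\xi h$. In particular $f$ is progressively measurable. We fix $\psi\in C^1_c(\R^d)$, supported in $\{|\xi|\le R\}$, and study the average
$$
\rho_\psi(x,t)=\int\psi(\xi)f(x,\xi,t)\,d\xi .
$$

For $B(t)=t$, the regularity of $\rho_\psi$ is classical \cite{GLPS,DLM}. The Brownian case is Theorem~2.1 of Lions, Perthame and Souganidis \cite{LPS}. Their proof expands the square of Duhamel's formula as an integral over two times and two velocities. It computes the expectation separately for each kind of data, and then applies Young's convolution inequality in time and in velocity.

Our ingredients come from earlier work. Adding a damping term to both sides of the equation is a standard device, also used in \cite{LPS}. Replacing the Fourier transform in time by one in velocity is due to Bouchut and Desvillettes \cite{BD}. The closest argument is that of Gess and Souganidis \cite[Section~3]{GS1} for stochastic conservation laws on the torus; see also \cite{GS2} and, for a pathwise approach, \cite{CG}. From it we take the use of Jensen's inequality in time followed by the independence of increments. They split the solution into three parts. Two parts are estimated through a Gaussian-weighted bound for oscillatory integrals \cite[Lemma~3.1]{GS1}. The third contains the velocity derivative of a measure and is estimated in $L^1$ by a different method.

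Here the solution is not split, and the time integral is performed first. This leaves a kernel $r(y)$ on the line, of which we only need to know that $r$ and $y^2r$ are bounded. Plancherel's identity then takes the place of the weighted bound. A velocity derivative costs a factor $y$, so the same inequality covers it.

Section~\ref{sec:space} contains the theorem and its complete proof. Section~\ref{sec:general} and Appendix~\ref{ap:det} are complements, on other velocity fields and on the case $B(t)=t$. We do not discuss regularity in time.

\section{Space regularity, linear velocity field}
\label{sec:space}

We write $\|\cdot\|$ for the $L^2$ norm in all the variables of a function, including $\omega$ and $t\in(0,T)$. For instance, $\|\psi f\|^2=\E\int_0^T\!\iint|\psi f|^2\,dx\,d\xi\,dt$. A hat denotes the unitary Fourier transform in $x$, with dual variable $k$, and
$$
\E\|\rho\|^2_{L^2_t\dot H^s_x}=\E\int_0^T\!\!\int|k|^{2s}\,|\wh\rho(k,t)|^2\,dk\,dt .
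$$

\begin{theorem}[Stochastic averaging, after \cite{LPS}]\label{th:main}
There is a constant $C=C(d,R)$ for which each of the following estimates holds whenever the norms on its right are finite.

\smallskip
\noindent (i) For all $\lb>0$,
$$
\E\|e^{-\lb t}\rho_\psi\|^2_{L^2_t\dot H^{1/2}_x}\le C\Big(\lb^{-1/2}\|\psi f^0\|^2+\lb^{-3/2}\|e^{-\lb t}\psi g\|^2\Big).
$$
(ii) Without the time weight,
$$
\E\|\rho_\psi\|^2_{L^2_t\dot H^{1/2}_x}\le C\Big(\|\psi f^0\|\,\|\psi f\|+\|\psi g\|^{1/2}\,\|\psi f\|^{3/2}\Big).
$$
(iii) If $f^0=0$ and $g=\dv_\xi h$, then
$$
\E\|\rho_\psi\|^2_{L^2_t\dot H^{1/3}_x}\le C\Big(\|\psi f\|^2+\|\psi h\|^2+\big\||D_x|^{-2/3}h\cdot\nabla\psi\big\|^2\Big).
$$
\end{theorem}

Take $T=\infty$ and deterministic data. Then (i) and (ii), with $g=0$ or $f^0=0$, are the first four estimates of \cite[Theorem~2.1]{LPS}. The fifth follows from (iii), whose last two terms are at most $C(\psi)\|h\|^2_{\dot H_x^{-2/3}\cap L^2}$.

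The statement in the arXiv version of \cite{LPS} needs two clarifications. Since $f$ is random, its norm is understood in mean square. Also, the norm of $g$ in the third estimate must be squared, as it is in the proof given there. Allowing $T<\infty$ is useful: for $g=0$ the norm of $\psi f$ in $L^2(\R^{2d})$ is conserved, so (ii) is then informative only on a finite interval.

The proof works at a fixed frequency $k\neq0$, with a damping $\lb>0$. Consider
\begin{equation}\label{eq:damped}
\partial_tF+i\dot B(t)\circ k\cdot\xi\,F+\lb F=G+\dv_\xi H,\qquad F(\xi,0)=F^0(\xi).
\end{equation}
As in \eqref{eq:char}, this means that, as distributions in $\xi$,
\begin{equation}\label{eq:duhamel}
F(\xi,t)=e^{-\lb t-iB(t)k\cdot\xi}F^0(\xi)+\int_0^te^{-\lb(t-s)-i(B(t)-B(s))k\cdot\xi}\,(G+\dv_\xi H)(\xi,s)\,ds .
\end{equation}

\begin{lemma}\label{lm:key}
Let $F^0$ be $\F_0$-measurable and let $G,H$ be progressively measurable. Suppose that all three are square integrable and vanish for $|\xi|>R$. Then $m(t)=\int F(\xi,t)\,d\xi$ satisfies
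\begin{equation}\label{eq:key}
|k|\,\|m\|^2\le C(d,R)\Big(\lb^{-1/2}\|F^0\|^2+\lb^{-3/2}\|G\|^2+\lb^{-5/2}|k|^2\|H\|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
For $\phi\in L^2(\R^d)$ vanishing for $|\xi|>R$, and $y\in\R$, set
$$
\wt\phi(y)=\int e^{-iy\,k\cdot\xi}\phi(\xi)\,d\xi .
$$
Choose coordinates $\xi=(\xi_1,\xi')$ with the first axis along $k$. Plancherel's identity in $\xi_1$ and the Cauchy--Schwarz inequality in $\xi'$ give
\begin{equation}\label{eq:planch}
\int_\R|\wt\phi(y)|^2dy=\frac{2\pi}{|k|}\int_\R\Big|\int\phi(\xi_1,\xi')\,d\xi'\Big|^2d\xi_1\le\frac{2\pi(2R)^{d-1}}{|k|}\int|\phi|^2d\xi .
\end{equation}

Integrate \eqref{eq:duhamel} in $\xi$, by parts for the divergence. With $S(y,s)=\wt G(y,s)+iy\,k\cdot\wt H(y,s)$, we get
$$
m(t)=e^{-\lb t}\,\wt F^0\big(B(t)\big)+\int_0^t\lb e^{-\lb(t-s)}\;\frac{S\big(B(t)-B(s),s\big)}{\lb}\,ds .
$$
This is a convex combination, because $e^{-\lb t}+\int_0^t\lb e^{-\lb(t-s)}ds=1$. Hence
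\begin{equation}\label{eq:jensen}
|m(t)|^2\le e^{-\lb t}\big|\wt F^0\big(B(t)\big)\big|^2+\frac1\lb\int_0^te^{-\lb(t-s)}\big|S\big(B(t)-B(s),s\big)\big|^2ds .
\end{equation}

Let $p_\tau(y)=(2\pi\tau)^{-1/2}e^{-y^2/2\tau}$. The function $S(\cdot,s)$ is $\F_s$-measurable, while $B(t)-B(s)$ is independent of $\F_s$ and has density $p_{t-s}$. Therefore
$$
\E\big|S\big(B(t)-B(s),s\big)\big|^2=\int_\R p_{t-s}(y)\,\E|S(y,s)|^2dy ,
$$
and similarly for $\wt F^0(B(t))$. We take the expectation of \eqref{eq:jensen} and integrate over $0<t<T$. All terms are nonnegative, so Tonelli's theorem gives
\begin{equation}\label{eq:trace}
\|m\|^2\le\E\int_\R r(y)\Big(|\wt F^0(y)|^2+\frac1\lb\int_0^T|S(y,s)|^2ds\Big)dy,
\qquad r(y)=\int_0^\infty e^{-\lb\tau}p_\tau(y)\,d\tau .
\end{equation}

The bounds $p_\tau(y)\le\tau^{-1/2}$ and $y^2p_\tau(y)\le\tau^{1/2}$ imply
\begin{equation}\label{eq:r}
r(y)\le C\lb^{-1/2},\qquad y^2r(y)\le C\lb^{-3/2}.
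\end{equation}
Insert these and $|S|^2\le2|\wt G|^2+2y^2|k|^2|\wt H|^2$ in \eqref{eq:trace}. Applying \eqref{eq:planch} to $F^0$, $G$ and the components of $H$ gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:char}, for almost every $k$,
$$
\frac{d}{dt}\big(e^{iB(t)k\cdot\xi}\,\psi\wh f\,\big)=e^{iB(t)k\cdot\xi}\,\psi\wh g .
$$
By the product rule, both $e^{-\lb t}\psi\wh f$ and $\psi\wh f$ solve \eqref{eq:damped} with $F^0=\psi\wh{f^0}$. Their right-hand sides are $e^{-\lb t}\psi\wh g$ and $\psi\wh g+\lb\psi\wh f$, respectively. The term $\lb\psi\wh f$ is random even for deterministic data, but it is progressively measurable, so Lemma~\ref{lm:key} applies to it.

\medskip
\noindent{\bf First estimate; time weight.} Take $F=e^{-\lb t}\psi\wh f$, $G=e^{-\lb t}\psi\wh g$ and $H=0$. Then $m=e^{-\lb t}\wh{\rho_\psi}$, and integrating \eqref{eq:key} in $k$ gives (i).

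\medskip
\noindent{\bf Second estimate; no weight.} Take $F=\psi\wh f$, $G=\psi\wh g+\lb\psi\wh f$ and $H=0$. Integrating \eqref{eq:key} in $k$ gives, for every $\lb>0$,
$$
\E\|\rho_\psi\|^2_{L^2_t\dot H^{1/2}_x}\le C\lb^{1/2}\Big(\lb^{-1}\|\psi f^0\|^2+\lb^{-2}\|\psi g\|^2+\|\psi f\|^2\Big).
$$
We may assume that $\psi f\ne0$, so that $\psi f^0$ and $\psi g$ do not both vanish. The choice
\begin{equation}\label{eq:lambda}
\lb=\frac{\|\psi f^0\|^2}{\|\psi f\|^2}+\frac{\|\psi g\|}{\|\psi f\|}
\end{equation}
bounds the bracket by $3\|\psi f\|^2$. Since $\sqrt{a+b}\le\sqrt a+\sqrt b$, this is (ii).

\medskip
\noindent{\bf Third estimate; $g=\dv_\xi h$.} Take $F=\psi\wh f$, $G=\lb\psi\wh f-\wh h\cdot\nabla\psi$, $H=\psi\wh h$ and $\lb=|k|^{2/3}$. After division by $|k|^{1/3}$, inequality \eqref{eq:key} gives, at each fixed $k$,
$$
|k|^{2/3}\|\wh{\rho_\psi}\|^2\le C\Big(\|\psi\wh f\|^2+|k|^{-4/3}\|\wh h\cdot\nabla\psi\|^2+\|\psi\wh h\|^2\Big).
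$$
Integrating in $k$ gives (iii).
\end{proof}

\section{Space regularity, nondegenerate velocity field $a(\xi)$}
\label{sec:general}

Inequality \eqref{eq:trace} does not depend on the form of the velocity field. Consider
\begin{equation}\label{eq:gen}
\partial_tf+\dot B(t)\circ a(\xi)\cdot\nabla_xf=g\quad\text{in}\quad\R^d\times\R^n\times(0,T),\qquad f(x,\xi,0)=f^0(x,\xi),
\end{equation}
where $a:\R^n\to\R^d$ is continuous, $g$ is a function, and $\psi$ is now defined on $\R^n$. We assume that, for some $A>0$ and $0<\theta\le1$,
\begin{equation}\label{eq:nondeg}
\big|\{|\xi|\le R:\ |e\cdot a(\xi)-z|\le\varepsilon\}\big|\le A\varepsilon^\theta\qquad\text{for all } |e|=1,\ z\in\R,\ \varepsilon>0 .
\end{equation}
For $n=1$, the condition $|e\cdot(a(\xi)-a(\xi'))|\ge c|\xi-\xi'|^\alpha$ of \cite[Section~3]{LPS} implies \eqref{eq:nondeg} with $\theta=1/\alpha$. Indeed, the set in \eqref{eq:nondeg} then has diameter at most $(2\varepsilon/c)^{1/\alpha}$.

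\begin{theorem}[Stochastic averaging, nondegenerate field]\label{th:gen}
Assume \eqref{eq:nondeg} and let $\lb>0$. Whenever the norms on the right are finite, the solution of \eqref{eq:gen} satisfies, with an absolute constant $C$,
\begin{align*}
\E\|e^{-\lb t}\rho_\psi\|^2_{L^2_t\dot H^{\theta/2}_x}&\le CA\Big(\lb^{\theta/2-1}\|\psi f^0\|^2+\lb^{\theta/2-2}\|e^{-\lb t}\psi g\|^2\Big),\\[1mm]
\E\|\rho_\psi\|^2_{L^2_t\dot H^{\theta/2}_x}&\le CA\Big(\|\psi f^0\|^\theta\|\psi f\|^{2-\theta}+\|\psi g\|^{\theta/2}\|\psi f\|^{2-\theta/2}\Big).
\end{align*}
\end{theorem}

These exponents are invariant under the Brownian scaling $(x,t)\mapsto(\ell x,\ell^2t)$, and they reduce to those of Theorem~\ref{th:main} when $\theta=1$. Three of the four estimates in \cite[Theorem~3.1]{LPS} are printed, in the arXiv version, with other powers on the right. We do not claim those forms.

\begin{proof}
Set $\wt\phi(y)=\int e^{-iy\,k\cdot a(\xi)}\phi(\xi)\,d\xi$. Then \eqref{eq:trace} holds with $H=0$ and $S=\wt G$, by the same proof. Since $\int r(y)e^{-iy\eta}dy=(\lb+\eta^2/2)^{-1}$, we recover the kernel of \cite{LPS}:
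$$
\int_\R r|\wt\phi|^2dy=\frac1\lb\iint K(\xi,\xi')\,\phi(\xi)\,\overline{\phi(\xi')}\,d\xi\,d\xi',
\qquad K=\Big(1+\frac{|k\cdot(a(\xi)-a(\xi'))|^2}{2\lb}\Big)^{-1}.
$$
This kernel is symmetric and takes values in $(0,1]$. If $K>u$, then $|k\cdot(a(\xi)-a(\xi'))|\le\sqrt{2\lb/u}$. Hence \eqref{eq:nondeg} yields
$$
\int_{|\xi'|\le R}K\,d\xi'=\int_0^1\big|\{|\xi'|\le R:\ K>u\}\big|\,du\le2A\Big(\frac{\sqrt{2\lb}}{|k|}\Big)^{\theta}.
$$
Using $2|\phi(\xi)\phi(\xi')|\le|\phi(\xi)|^2+|\phi(\xi')|^2$, we deduce from \eqref{eq:trace} that
$$
|k|^\theta\|m\|^2\le CA\,\lb^{\theta/2}\big(\lb^{-1}\|F^0\|^2+\lb^{-2}\|G\|^2\big).
$$
The first two substitutions in the proof of Theorem~\ref{th:main} now give the two estimates, with the choice \eqref{eq:lambda} in the second.
\end{proof}

\appendix

\section{Deterministic transport, space regularity}
\label{ap:det}

The two bounds \eqref{eq:r} account for all the differences between Brownian and ordinary transport. For $B(t)=t$, integrating \eqref{eq:jensen} in time gives \eqref{eq:trace} with $r(y)=e^{-\lb y}\mathbf 1_{\{y>0\}}$. Now $r\le1$ and $y^2r\le\lb^{-2}$, so \eqref{eq:key} becomes
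$$
|k|\,\|m\|^2\le C\Big(\|F^0\|^2+\lb^{-1}\|G\|^2+\lb^{-3}|k|^2\|H\|^2\Big).
$$
This is essentially the argument of \cite{BD}. The initial datum carries no negative power of $\lb$. In the third substitution the terms balance at $\lb=|k|^{1/2}$, which gives the classical space $\dot H^{1/4}$ in place of $\dot H^{1/3}$.

\end{document}
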